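\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\title[Reconstruction from eight displacement fields]{Reconstruction of the elasticity tensor and the density from eight displacement fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30; Secondary: 35Q74, 35N10.}
\keywords{Inverse problems, elastography, anisotropic elasticity, internal data}

\begin{document}

\begin{abstract}
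Elastography recovers the mechanical parameters of a body from displacement fields measured in its interior. We determine how many fields are needed when no material symmetry is assumed. In three dimensions, eight fields at one nonzero frequency determine all $21$ elastic moduli and the density up to a common constant factor, and seven fields never do. In two dimensions the optimal number is four. Uniqueness holds for an open dense set of smooth media that contains all analytic and all isotropic ones. The boundary conditions can be supported in an arbitrarily small part of the boundary and chosen at random, and no boundary values of the parameters are needed. The reconstruction is H\"older stable with every exponent less than one.
\end{abstract}

\maketitle

\section{Introduction}

Hybrid imaging methods couple a modality of good resolution to a modality of good contrast. In elastography the contrast comes from the stiffness of the tissue, and the resolution comes from ultrasound or magnetic resonance. The inversion has two steps. One first deforms the body from its boundary and images the displacement inside it. One then computes the mechanical parameters from the displacement. This paper concerns the second step.

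Tissues such as muscle and white matter are anisotropic, so many parameters are unknown, and every displacement field costs a separate experiment. It is therefore important to know how many fields are needed, and how to choose boundary conditions for them without knowing the medium.

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded connected open set with smooth boundary, and let $S$ be the space of symmetric $n\times n$ matrices. An \emph{elasticity tensor} is a tensor with $C_{ipkl}=C_{pikl}=C_{klip}$. It has $6$ components if $n=2$ and $21$ if $n=3$. At a fixed frequency $\omega\ge0$ the displacement satisfies
\begin{equation}\label{sys}
\nabla\cdot(Ce(u))+\omega^2\rho u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
\end{equation}
where $e(u)=(\nabla u+\nabla u^T)/2$. Let $\cP$ be the set of media $(C,\rho)\in C^\infty(\overline\Omega)$ such that $C$ is positive definite on $S$, $\rho>0$, and $\omega^2$ is not a Dirichlet eigenvalue. The internal data are the solutions $u=(u_1,\dots,u_J)$ for $J$ boundary conditions. They do not change when $(C,\rho)$ is multiplied by a constant.

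For isotropic media, Lai \cite{Lai} recovered the Lam\'e parameters from at least $3n+1$ fields and the boundary value of the shear modulus. The boundary conditions there are close to traces of complex geometrical optics solutions, which depend on the unknown medium. Two fields suffice under an invertibility condition \cite{BBIM}, and one field suffices for the shear modulus alone \cite{DFRV}. For a general tensor in three dimensions, Bal, Monard and Uhlmann \cite{BMU} gave a static reconstruction from at least $13$ fields satisfying rank conditions. They showed that well-chosen fields meet these conditions near constant tensors, and locally under the Runge approximation property. Bretin, Kacedan and Seppecher \cite{BKS} proved $L^2$ stability under a condition that requires as many fields as unknown functions. Their computations in the plane succeed with four fields and fail with fewer. Generic and random boundary conditions were studied for scalar equations in \cite{AC,Al}.

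Throughout the paper,
\[
J=4\ \text{ if }n=2,\qquad J=8\ \text{ if }n=3.
\]
Fix a nonempty open set $\Gamma\subset\partial\Omega$, and let $\cX$ be the space of smooth boundary conditions supported in $\overline\Gamma$. A \emph{random choice} of boundary conditions is a Gaussian measure on $\cX^J$ that charges every nonempty open set. An example is a rapidly convergent series with independent normal coefficients whose terms span a dense subspace. The fields are measured in a connected open set $D$ with smooth boundary and $\overline D\subset\Omega$. If $\Gamma=\partial\Omega$ we also allow $D=\Omega$. Our main result is the following.

\begin{theorem}\label{main}
There is an open dense set $\cP_0\subset\cP$, containing all media that are real analytic on $\overline\Omega$ and all isotropic media, with the following property. For each $(C,\rho)\in\cP_0$ there is an open dense set $\cG\subset\cX^J$, of probability one for every random choice, such that the data $u$ generated by any $g\in\cG$ satisfy:
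\begin{enumerate}
\item[(i)] If $\tilde C$ is a bounded measurable elasticity tensor, $\tilde\rho\in L^\infty(D)$, and $u_1,\dots,u_J$ solve the system with parameters $(\tilde C,\tilde\rho)$ in $D$, then $(\tilde C,\omega^2\tilde\rho)=c\,(C,\omega^2\rho)$ in $D$ for a constant $c$.
\item[(ii)] For each $\theta\in(0,1)$ there is an integer $s$ such that the following holds. If $\tilde u_1,\dots,\tilde u_J$ solve the system with parameters $(\tilde C,\tilde\rho)$ in $D$, and $\tilde C,\tilde\rho,\tilde u$ are bounded by $M$ in $C^s(\overline D)$, then
\[
\min_{c\in\R}\big\|(\tilde C,\omega^2\tilde\rho)-c\,(C,\omega^2\rho)\big\|_{C(\overline D)}\le K\|u-\tilde u\|_{L^2(D)}^{\theta}.
\]
Here $K$ depends on $\theta$, $M$, $D$, $g$ and $(C,\rho)$.
\end{enumerate}
\end{theorem}

Theorem \ref{piece} extends the uniqueness to media with unknown interfaces. The number of fields cannot be lowered.

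\begin{theorem}\label{sharp}
Let $(C,\rho)\in\cP$ and let $O\subset\Omega$ be a ball.
\begin{enumerate}
\item[(i)] If $\omega\neq0$, then for any $J-1$ boundary conditions there is a medium $(\tilde C,\tilde\rho)\in\cP$ with $\tilde C\ne C$ that has the same internal data and equals $(C,\rho)$ outside $O$.
\item[(ii)] If $\omega=0$, the same holds for any $J-2$ boundary conditions. If moreover $C$ is analytic, then any $J-1$ fields also solve, in some ball inside $O$, the system of an analytic positive definite tensor that is not a constant multiple of $C$.
\end{enumerate}
\end{theorem}

By (ii) and Baire's theorem, applied to balls $D$ with rational centers and radii, Theorem \ref{main} is false with $J-1$ fields in the static case as well.

Outside a closed null set, the reconstruction in Theorem \ref{main} consists of linear algebra on finitely many derivatives of the data and one integration. It is locally Lipschitz stable there; see \eqref{point}. We do not compute the number of derivatives, which is two in \cite{BMU}. We also leave open whether $\cP_0=\cP$.

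The first elimination in our proof is that of \cite{BMU}. With eight fields it yields only six algebraic constraints on $22$ unknowns, and the symbol of the remaining equations has a kernel at every covector. We add differential consequences that make the system of finite type, in the sense of \cite{Sp}. Its solution space is then finite dimensional. To identify this space, we perturb the data by a solution that vanishes to high order at a point and differentiate the competing medium. Differentiation at generic data is familiar from Terracini's lemma and from the rigidity theory of frameworks \cite{Co}. The passage from local to global solutions follows \cite{Lax,BU,BMU}, and the counting argument for Theorem \ref{sharp}(i) is due to Gromov \cite[\S2.3.8]{Gr}.

Section \ref{special} describes the special solutions that we use, and Section \ref{eqs} derives the reconstruction equations. Sections \ref{two} and \ref{three} solve them locally in two and three dimensions. Theorem \ref{main} is proved in Section \ref{global} and Theorem \ref{sharp} in Section \ref{opt}.

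\section{Special solutions of the elasticity system}\label{special}

Repeated tensor indices are summed. The dot product is bilinear, also on $\CC^n$, and $\xi^\perp=\{y:\xi\cdot y=0\}$. We write $y\odot z=(y\otimes z+z\otimes y)/2$ and $B(E,E')=BE:E'$. The $m$-jet $j^mu(x)$ is the collection of derivatives of order at most $m$ at $x$. For a pair $b=(B,r)$ of an elasticity tensor and a scalar, put
\[
L_bu=\nabla\cdot(Be(u))+ru,\qquad \ell_B(\eta)_{il}=B_{ipkl}\eta_p\eta_k .
\]
The true medium is $a=(C,\omega^2\rho)$. We shall use the implication
\begin{equation}\label{alg}
z^T\ell_B(\eta)=0\ \text{ for all }\eta\quad\Longrightarrow\quad z_iB_{ipkl}=0 .
\end{equation}
It holds because a tensor that is antisymmetric in $p,k$ and symmetric in $k,l$ vanishes.

\subsection{Polynomial solutions}
In this subsection $C$ is constant and positive definite, $\ell=\ell_C$, and a solution is a complex polynomial $v$ with $\ell(\partial)v=0$. The pairing $(R,v)\mapsto R(\partial)v$ between rows and columns of homogeneous polynomials of degree $t$ is nondegenerate. Hence
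\begin{equation}\label{dual}
R\text{ annihilates all solutions of degree $t$}\iff R=p\,\ell\ \text{ for a polynomial row }p.
\end{equation}
Put $(B\cdot H)_i=B_{ipkl}H_{pkl}$ and $(\nabla e)_{pkl}=\partial_pe_{kl}$, so that $B\cdot\nabla e(v)=\ell_B(\partial)v$. Let $\cH$ be the space of tensors $\nabla e(v)$, where $v$ is a quadratic solution.

Let $W(B)\subset\CC^n$ be the annihilator of $\{z:z_iB_{ipkl}=0\}$. It is the smallest subspace with $B\in W(B)^{\otimes4}$. We call $B$ \emph{tangential at $\xi$} if $W(B)\subset\xi^\perp$. For $\xi\ne0$ the tangential tensors form a space of dimension $1$ if $n=2$ and $6$ if $n=3$.

\begin{lemma}\label{free}
Let $\xi\in\CC^n\setminus\{0\}$ and let $\tau_1,\dots,\tau_{n-1}$ be a basis of $\xi^\perp$.
\begin{enumerate}
\item[(a)] Let $p\in\CC^n$. If for every $\eta$ the row $p^T\ell(\eta)$ annihilates $\xi$ and is unchanged by $\eta\mapsto\eta+t\xi$, then $p=0$.
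\item[(b)] The numbers $h_{\alpha\beta\gamma}=(\tau_\alpha\cdot\partial)(\tau_\beta\cdot\partial)(\tau_\gamma\cdot v)$, $\alpha\le\beta$, take arbitrary values as $v$ ranges over the quadratic solutions. If $B$ is tangential at $\xi$, then $H\mapsto B\cdot H$ maps $\cH$ onto $W(B)$.
\item[(c)] If $n=3$, some cubic solution has $(\tau_1\cdot\partial)^3(\tau_1\cdot v)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $p^T\ell(\eta)y=C(p\odot\eta,\eta\odot y)$. The first hypothesis says that $T(\eta,y)=C(p\odot\eta,\xi\odot y)$ is antisymmetric. Differentiating the second in $t$ gives $T(\eta,y)=-C(p\odot\xi,\eta\odot y)$, which is symmetric. So $C(p\odot\xi)=0$. Since $C$ is invertible, $p=0$.

(b) By \eqref{dual}, a linear relation among the $h_{\alpha\beta\gamma}$ is a row $p^T\ell$ as in (a), so it is trivial. Likewise, if $z\cdot(B\cdot H)=0$ for all $H\in\cH$, then $z^T\ell_B=p^T\ell$. By (a) we get $p=0$, and by \eqref{alg} $z$ annihilates $W(B)$.

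(c) Otherwise $(\tau_1\cdot\eta)^3\tau_1^T=p(\eta)^T\ell(\eta)$ with $p$ linear. The plane $\tau_1^\perp$ contains a nonzero real vector, so $\ell$ is invertible on a dense subset of it. Hence $p(\eta)=(\tau_1\cdot\eta)p_0$ and $(\tau_1\cdot\eta)^2\tau_1^T=p_0^T\ell(\eta)$. This contradicts (a).
\end{proof}

The polynomial $\det\ell$ has no nonzero real zeros, so it is not divisible by any $\eta_i$. We can therefore fix a finite set $\Xi\subset\CC^n$ of points with nonzero coordinates that meets every irreducible component of $\{\det\ell=0\}$.

\begin{lemma}\label{pure}
\textup{(a)} Let $R$ be a row of homogeneous polynomials of the same degree. Suppose that for each $\xi\in\Xi$ there is a homogeneous polynomial $q$ with $q(\xi)\neq0$ such that $q(\partial)R(\partial)v=0$ for all homogeneous solutions $v$ of large degree. Then $R=p\,\ell$ for a polynomial row $p$.

\textup{(b)} If every row of $\ell_B$ has this form, then $B$ is a multiple of $C$.
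\end{lemma}

\begin{proof}
(a) By \eqref{dual}, $\eta_1^tqR\ell^{-1}$ is polynomial for large $t$. Each irreducible factor of $\det\ell$ vanishes at some $\xi\in\Xi$, and so it does not divide the corresponding $\eta_1^tq$. Hence it does not occur in the denominators of $R\ell^{-1}$.

(b) We have $\ell_B=P\ell$ with a constant matrix $P$. Choose $\xi\neq0$ and $c$ with $\xi^TP=c\,\xi^T$. By \eqref{alg}, $B-cC$ is tangential at $\xi$. So Lemma \ref{free}(a) applies to the rows of $\ell_{B-cC}=(P-c)\ell$ and gives $P=cI$. Then $B=cC$ by \eqref{alg}.
\end{proof}

The polynomials $q$ will come from Cramer's rule: if $\beta$ solves a constant coefficient system $\sigma(\partial)\beta=0$, then $q(\partial)\beta=0$ for every maximal minor $q$ of $\sigma$. If the rows of $\sigma$ are homogeneous, so are the minors. If $\sigma(\xi)$ is injective, one of them is nonzero at $\xi$.

\subsection{Solutions with prescribed derivatives}
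A smooth medium has the \emph{unique continuation property} if it extends smoothly to a neighborhood of $\overline\Omega$ so that a solution in a connected open set vanishes once it vanishes in a ball. Analytic media have this property because their solutions are analytic. Smooth isotropic media have it by \cite{AITY}. The next lemma is a standard form of Runge approximation.

\begin{lemma}\label{runge}
Let $(C,\rho)\in\cP$ have the unique continuation property, and let $x\in\overline D$ and $t\ge2$. If $v$ is a polynomial with $j^{t-2}(L_av)(x)=0$, then $j^tv(x)$ is the $t$-jet of the solution of \eqref{sys} for some $g\in\cX$.
\end{lemma}

\begin{proof}
First let $x\in\Omega$. Let $T$ be a distribution of order at most $t$, supported at $x$, that annihilates all solutions with $g\in\cX$. Solve $L_a\varphi=T$ with $\varphi=0$ on $\partial\Omega$. By Green's formula the traction of $\varphi$ vanishes on $\Gamma$. We extend $\varphi$ by zero across $\Gamma$, and unique continuation shows that it is supported at $x$. By ellipticity it has order at most $t-2$. Hence $\langle T,v\rangle=\langle\varphi,L_av\rangle=0$, and the claim follows by duality.

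If $D=\Omega$ and $\Gamma=\partial\Omega$, apply this argument in a slightly larger domain and restrict the solutions to $\Omega$. The Dirichlet problem remains invertible under a small deformation of the domain.
\end{proof}

\section{The reconstruction equations}\label{eqs}

\subsection{Derivation}
Let $N=\dim S$, so that $J=N+n-1$. For smooth fields $u=(u_1,\dots,u_J)$ we regard
\begin{equation}\label{A}
A_ub:=(L_bu_1,\dots,L_bu_J)=(f_1,\dots,f_J)
\end{equation}
as a linear system for $b=(B,r)$. Put $E_j=e(u_j)$, and let $\delta$ be the determinant of $E_1,\dots,E_N$ in a fixed basis of $S$. Where $\delta\ne0$, each $E\in S$ can be written as $\sum_{j\le N}\gamma_j(E)E_j$. Define
\[
H(E)=\sum_{j\le N}\gamma_j(E)\nabla E_j,\qquad U(E)=\sum_{j\le N}\gamma_j(E)u_j,\qquad F(E)=\sum_{j\le N}\gamma_j(E)f_j,
\]
and, for $j>N$,
\[
H_j=\nabla E_j-H(E_j),\qquad w_j=u_j-U(E_j),\qquad F_j=f_j-F(E_j).
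\]
Put $G(E)=B\cdot H(E)+rU(E)$. We write $G(E)_i=G_{ikl}E_{kl}$ with $G_{ikl}=G_{ilk}$, and similarly for $F$. Then \eqref{A} is equivalent to
\begin{align}
\partial_pB_{ipkl}+G_{ikl}&=F_{ikl},\label{e1}\\
B\cdot H_j+rw_j&=F_j,\qquad N<j\le J.\label{e2}
\end{align}
The expression $\partial_k\partial_pB_{ipkl}$ is symmetric in $i,l$. So \eqref{e1} implies another first order equation,
\begin{equation}\label{e3}
\partial_k(G_{ikl}-G_{lki})=\partial_k(F_{ikl}-F_{lki}).
\end{equation}
Next take the divergence of \eqref{e2}. The derivatives of $B$ occur only as $\partial_iB_{ipkl}=\partial_iB_{pikl}$, and \eqref{e1} eliminates them. We get
\begin{equation}\label{div}
w_j\cdot\nabla r+Z_j(B)+z_jr=\nabla\cdot F_j-F_{pkl}(H_j)_{pkl}.
\end{equation}
Here $z_j$ is a function of the data, and $Z_j$ is a linear form in $B$. We have
\begin{equation}\label{Z}
Z_j(B)=B_{ipkl}\,\partial_i\partial_p\partial_k(u_j)_l+\cdots,
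\end{equation}
where the omitted terms depend only on $j^2u_j$ and $j^3u_1,\dots,j^3u_N$. For $n=3$ we form one more equation:
\begin{equation}\label{e4}
w_8\cdot\nabla\,\eqref{div}_{j=7}\;-\;w_7\cdot\nabla\,\eqref{div}_{j=8}.
\end{equation}
The second derivatives of $r$ cancel, so \eqref{e4} is of first order in $b$.

The \emph{completed system} consists of \eqref{e1}, \eqref{e2}, \eqref{e3} and, if $n=3$, \eqref{e4}. It has the same solutions as \eqref{A}. Fix a point $x$ and $m\ge1$. Differentiate \eqref{e2} up to $m$ times and the other equations up to $m-1$ times, and evaluate at $x$. This gives linear equations for $j^mb(x)$, whose coefficients depend on $j^{m+3}u(x)$. Let $\cK_m(u)$ be their solution space for $f=0$. The core of the paper is the following statement.

\begin{proposition}\label{core}
For every constant positive definite $C$ there are $m\ge1$ and real polynomial solutions $u_1,\dots,u_J$ of $\ell_C(\partial)u_j=0$ such that $\delta\ne0$ and $\dim\cK_m(u)=1$ at the origin.
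\end{proposition}

Until the end of Section \ref{three}, $C$ is constant, $u$ consists of real polynomial solutions, $\delta(0)\neq0$, and all coefficients are evaluated at $0$ unless stated otherwise.

\subsection{The symbol}
Let $\sigma(\xi)$ be the principal symbol of the completed system, in which \eqref{e2} has order zero and the other equations have order one. It depends on $j^3u(0)$. A pair $(B,r)$ lies in the kernel of $\sigma(\xi)$ only if
\begin{enumerate}
\item[(S1)] $B$ is tangential at $\xi$;
\item[(S2)] $B\cdot H_j+rw_j=0$ for $j>N$;
\item[(S3)] the linear map $y\mapsto B\cdot H(\xi\odot y)+rU(\xi\odot y)$ is symmetric;
\item[(S4)] $(\xi\cdot w_8)Z_7(B)=(\xi\cdot w_7)Z_8(B)$, in the case $n=3$ and $r=0$.
\end{enumerate}
Note that (S1) and (S2) imply $r\,\xi\cdot w_j=0$.

Fix the strains $E_j(0)$. The linear maps $U:S\to\R^n$ and $H:S\to\cH$, the vectors $w_j$, the tensors $H_j\in\cH$ and the cubic parts of the $u_j$ are then independent parameters. To show that a Zariski open condition on $j^3u(0)$ holds on a dense open set of real jets, it suffices to satisfy it with complex values of these parameters. We therefore let them be complex.

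Fix $\xi\neq0$ and a nonzero pair $(B,r)$ with $B$ tangential. The map $y\mapsto\xi\odot y$ is injective, so $U(\xi\odot y)$ and $H(\xi\odot y)$ are arbitrary linear functions of $y$. We count the independent conditions that (S2) and (S3) impose on the parameters. If $r\ne0$, they prescribe the $w_j$ and the antisymmetric part of $U(\xi\odot\cdot)$. This gives
\begin{equation}\label{count1}
\tfrac32n(n-1)\ \text{ conditions.}
\end{equation}
If $r=0$, let $\nu=\dim W(B)$. By Lemma \ref{free}(b), the $B\cdot H_j$ are arbitrary elements of $W(B)$, and $B\cdot H(\xi\odot\cdot)$ is an arbitrary linear map into $W(B)$. The symmetric maps into $W(B)$ form a space of dimension $\nu(\nu+1)/2$. This gives
\begin{equation}\label{count2}
(n-1)\nu+n\nu-\tfrac12\nu(\nu+1)\ \text{ conditions.}
\end{equation}

Call $(u,m)$ \emph{regular} if $m\geq1$ and no nonzero homogeneous polynomial $\beta$ of degree $m$ solves $\sigma(\partial)\beta=0$. This is an open condition on $j^3u(0)$. It passes from $m$ to $m+1$, since derivatives of solutions are solutions.

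\begin{lemma}\label{finite}
Suppose that for each $\xi\ne0$ the projective space of pairs $(B,r)$ with $B$ tangential is a finite union of constructible pieces with the following property: for a pair in a piece of dimension $t$, the equation $\sigma(\xi)(B,r)=0$ imposes at least $t+n$ conditions on the parameters. Then regular pairs exist.
\end{lemma}

\begin{proof}
For fixed $\xi$, the parameters for which $\sigma(\xi)$ is not injective have codimension at least $n$. Since $[\xi]$ varies in a space of dimension $n-1$, for generic parameters $\sigma(\xi)$ is injective for all complex $\xi\ne0$. By the Nullstellensatz, the maximal minors of $\sigma$ then generate all monomials of some degree $m$. By Cramer's rule $(u,m)$ is regular.
\end{proof}

\subsection{Variation of the data}
Assume that regular pairs exist. Let $\kappa$ be the least value of $\dim\cK_m(u)$ among them, and call a regular pair \emph{minimal} if it attains this value. Since $A_u(C,0)=0$, we have $\kappa\ge1$. We must prove that $\kappa=1$. A \emph{formal solution} is a formal power series $b$ with $A_ub=0$.

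\begin{lemma}\label{vary}
Let $(u,m)$ be minimal.
\begin{enumerate}
\item[(a)] If $j^{m+3}u'(0)$ is close to $j^{m+3}u(0)$, then $(u',m')$ is minimal for all $m'\ge m$, and each element of $\cK_m(u')$ is the $m$-jet of a unique formal solution.
\item[(b)] Let $b$ be a formal solution, $t\in\R^J$, and $v$ a real homogeneous solution of degree $s+2>m+3$. Then there is a formal power series $b'$ with zero $m$-jet such that
\[
A_ub'=-(t_1L_bv,\dots,t_JL_bv).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of the projection $\cK_{m'+1}(u')\to\cK_{m'}(u')$ consists of the homogeneous polynomials of degree $m'+1$ annihilated by $\sigma(\partial)$. So the projection is injective. Upper semicontinuity gives $\dim\cK_m(u')\le\kappa$. By the definition of $\kappa$, all these spaces have dimension $\kappa$ and the projections are bijective.

(b) The fields $u_j^\varepsilon=u_j+\varepsilon t_jv$ have the same $(m+3)$-jet as $u_j$. By (a) there is a formal solution $b^\varepsilon$ for $u^\varepsilon$ with the same $m$-jet as $b$. Its higher homogeneous parts are found recursively from injective linear systems, so they are smooth in $\varepsilon$. Differentiate $A_{u^\varepsilon}b^\varepsilon=0$ at $\varepsilon=0$.
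\end{proof}

In the situation of (b) we shall write
\begin{equation}\label{psi}
L_bv=\psi+O(|x|^{s+1}),\qquad \psi=\ell_{B(0)}(\partial)v .
\end{equation}
The polynomial $\psi$ is homogeneous of degree $s$.

\begin{lemma}\label{conclude}
Suppose that there is a dense open set of $3$-jets such that, for minimal pairs $(u,m)$ with $j^3u(0)$ in this set, every formal solution satisfies $B(0)\in\R C$. Then $\kappa=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{vary}(a) we can choose a minimal pair in this set with $w_J\neq0$. The translates $u(\cdot+y)$ have the same properties for small $y$. The spaces $\cK_{m'}$ at $y$ have constant dimension, so every formal solution at $0$ belongs to a family
\[
\sum_\alpha b_\alpha(y)\frac{(x-y)^\alpha}{\alpha!},\qquad b_\alpha=(B_\alpha,r_\alpha),
\]
of formal solutions at $y$ with smooth coefficients. The $y_i$-derivative of such a family at fixed $x$ is another such family. Its coefficients are $\partial_ib_\alpha-b_{\alpha+1_i}$, where $1_i$ is the $i$th unit multi-index. Every family has $B_0(y)\in\R C$. By induction on $|\alpha|$, every family has $B_\alpha(y)\in\R C$ for all $\alpha$.

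Thus $B=c(x)C$ for a formal series $c$, and the equations become $(CE_j)\nabla c+ru_j=0$. Eliminating $E_J$ gives $rw_J=0$, so $r=0$. The matrices $CE_j$ span $S$, so $\nabla c=0$.
\end{proof}

\section{Reconstruction in the two-dimensional case}\label{two}

Here $N=3$ and $J=4$.

\begin{proof}[Proof of Proposition \ref{core} for $n=2$]
The pairs with $r\ne0$ form a piece of dimension $1$, and \eqref{count1} gives $3$ conditions. The pairs with $r=0$ form a single point, and \eqref{count2} gives $2$ conditions. So Lemma \ref{finite} applies.

Let $\sigma'$ be the symbol of \eqref{e1} and \eqref{e2} alone. It is injective at $\xi$ if $\xi\cdot w_4\ne0$ and $B\cdot H_4\ne0$ for the nonzero tangential tensors $B$. By Lemma \ref{free}(b), this holds at all $\xi\in\Xi$ for a dense open set of jets. Let $(u,m)$ be a minimal pair in this set, and let $b$ be a formal solution.

Given $T\in S$, apply Lemma \ref{vary}(b) with $t_j=T:E_j(0)$. For the equation satisfied by $b'$ we have
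\[
F(E)=-(T:E)\,\psi+O(|x|^{s+1}),\qquad F_4=O(|x|^{s+1}).
\]
So the right sides of \eqref{e1} and \eqref{e3} are $O(|x|^s)$ and $O(|x|^{s-1})$. If the lowest homogeneous part of $b'$ had degree less than $s$, it would be annihilated by $\sigma(\partial)$. This is excluded by regularity, as its degree exceeds $m$. Let $\beta$ be the part of $b'$ of degree $s$. Then $\sigma'(\partial)\beta=0$, and the principal part of \eqref{e3} applied to $\beta$ equals
\[
(T\partial)_1\psi_2-(T\partial)_2\psi_1 .
\]
For $\xi\in\Xi$, take a maximal minor $q$ of $\sigma'$ with $q(\xi)\ne0$. Then $q(\partial)\beta=0$. The choices $T=\operatorname{diag}(1,0)$ and $T=\operatorname{diag}(0,1)$ give
\[
q(\partial)\partial_1\psi_2=q(\partial)\partial_2\psi_1=0 .
\]
This holds for all real homogeneous solutions $v$ of large degree, and hence for the complex ones. Lemma \ref{pure} gives $B(0)\in\R C$, and Lemma \ref{conclude} completes the proof.
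\end{proof}

\section{Reconstruction in the three-dimensional case}\label{three}

Now $N=6$ and $J=8$. Equation \eqref{e4} is needed to obtain a system of finite type.

\begin{lemma}\label{reg3}
Regular pairs exist.
\end{lemma}

\begin{proof}
Fix $\xi\neq0$. We check the hypothesis of Lemma \ref{finite}.

The pairs with $r\ne0$ form a piece of dimension $6$, and \eqref{count1} gives $9$ conditions. If $r=0$ and $\nu=1$, then $B$ is a multiple of $\tau^{\otimes4}$ with $\tau\in\xi^\perp$. This piece has dimension $1$, and \eqref{count2} gives $4$ conditions.

If $r=0$ and $\nu=2$, then \eqref{count2} gives $7$ linear conditions on $H,H_7,H_8$. Consider the tangential tensors with $B_{ipkl}\partial_i\partial_p\partial_kv_l=0$ for all cubic solutions $v$. By Lemma \ref{free}(c) they form a proper subspace. They give a piece of dimension at most $4$, for which $7$ conditions suffice. The remaining piece has dimension $5$. On it, \eqref{Z} shows that (S4) is a nontrivial polynomial equation in $w_7,w_8$ and the cubic parts of $u_7,u_8$. This is an eighth condition.
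\end{proof}

Let $\sigma'$ be the symbol of \eqref{e1}, \eqref{e2} and \eqref{e3}. For $j=7,8$ and $y\in\CC^3$, let $\iota_jy$ be the right side that equals $y$ in the equation \eqref{e2} with index $j$ and is zero in the others. Put
\[
\Sigma(\xi)(\beta_7,\beta_8,y)=\big(\sigma'(\xi)\beta_7+\iota_7y,\ \sigma'(\xi)\beta_8+\iota_8y\big).
\]

\begin{lemma}\label{inj}
Fix $\xi\ne0$. For a dense open set of jets, $\xi\cdot w_7\ne0$ and both $\Sigma(\xi)$ and $\sigma'(\xi)$ are injective.
\end{lemma}

\begin{proof}
It suffices to give one complex example. Take $w_7,w_8$ with $\xi\cdot w_j\ne0$. Use the notation of Lemma \ref{free}(b), and let $[\alpha\beta\gamma]\in\cH$ have $h_{\alpha\beta\gamma}=h_{\beta\alpha\gamma}=1$ and all other $h$ equal to zero. Let $B$ be tangential, with components $B_{\alpha\beta\gamma\delta}$ in the basis $\tau_1,\tau_2$. In this basis
\begin{align*}
B\cdot[111]&=(B_{1111},B_{1112}),& B\cdot[121]&=(2B_{1112},B_{1212}+B_{1122}),\\
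B\cdot[221]&=(B_{1212},B_{1222}),& B\cdot[222]&=(B_{1222},B_{2222}).
\end{align*}
Choose $y_1,y_2$ with $\tau_\alpha\cdot y_\beta=\delta_{\alpha\beta}$, so that $\xi,y_1,y_2$ is a basis of $\CC^3$. Set
\[
H(\xi\odot\xi)=[111],\quad H(\xi\odot y_1)=[121],\quad H(\xi\odot y_2)=0,\quad H_7=[221],\quad H_8=[222].
\]
Let $(\beta_7,\beta_8,y)$ be in the kernel of $\Sigma(\xi)$. Each $\beta_j$ satisfies (S1), (S3) and one of the two equations (S2). Hence each has $r=0$, and (S3) gives
\[
B_{1111}=B_{1112}=B_{1212}+B_{1122}=0 .
\]
For $\beta_7$ we also have $B_{1222}=B_{2222}=0$ and $y=-B_{1212}\tau_1$. For $\beta_8$ we have $B_{1212}=B_{1222}=0$ and $y=-B_{2222}\tau_2$. Therefore $y=0$ and $\beta_7=\beta_8=0$. The injectivity of $\sigma'(\xi)$ follows by taking $\beta_8=0$ and $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core} for $n=3$]
Let $(u,m)$ be a minimal pair that satisfies the conclusion of Lemma \ref{inj} at all $\xi\in\Xi$, and let $b$ be a formal solution. Let $b'_j$, $j=7,8$, be the series given by Lemma \ref{vary}(b) when only $u_j$ is varied, with $t_j=1$.

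For $b_8'$ we have $F(E)=0$, $F_7=0$ and $F_8=-L_bv$. By \eqref{psi}, the right side of \eqref{e4} is
\begin{equation}\label{rhs}
(w_7\cdot\partial)\,\nabla\cdot\psi+O(|x|^{s-1}).
\end{equation}
Regularity shows, as in Section \ref{two}, that $b_8'$ has no terms of degree less than $s-1$. Let $\beta$ be its part of degree $s-1$. Then $\sigma'(\partial)\beta=0$, and the principal part of \eqref{e4} applied to $\beta$ equals $(w_7\cdot\partial)\nabla\cdot\psi$. For $\xi\in\Xi$, a maximal minor $q$ of $\sigma'$ with $q(\xi)\ne0$ therefore satisfies
\[
q(\partial)(w_7\cdot\partial)\,\nabla\cdot\psi=0
\]
for all homogeneous solutions $v$ of large degree. Since $\xi\cdot w_7\neq0$, Lemma \ref{pure}(a) applies to the row $\eta^T\ell_{B(0)}(\eta)$. It shows that $\nabla\cdot\psi=0$ for every $v$.

Consequently \eqref{rhs} is $O(|x|^{s-1})$, and so is the corresponding right side for $b_7'$. By regularity, neither $b'_7$ nor $b'_8$ has terms of degree less than $s$. Let $\beta_7,\beta_8$ be their parts of degree $s$. The leading terms of \eqref{e1}, \eqref{e2} and \eqref{e3} give
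\[
\Sigma(\partial)(\beta_7,\beta_8,\psi)=0 .
\]
For each $\xi\in\Xi$, some maximal minor $q$ of $\Sigma$ has $q(\xi)\ne0$, and $q(\partial)\psi=0$ for all $v$ of large degree. Lemma \ref{pure} gives $B(0)\in\R C$, and Lemma \ref{conclude} completes the proof.
\end{proof}

\section{Global reconstruction}\label{global}

We return to variable media. Constants denoted by $K$ may change from line to line.

\subsection{A pointwise estimate}
After multiplication by a power of $\delta$, the differentiated completed system has the form
\[
\mathbf M\,j^mb=\mathbf R\,j^{m+1}f ,
\]
where the entries of $\mathbf M$ and $\mathbf R$ are polynomials in $j^{m+3}u$. Consider the minors of $\mathbf M$ whose size is one less than its number of columns. Let $\Delta_m$ be $\delta^2$ times the sum of their squares. It is a nonnegative polynomial in $j^{m+3}u$. It is positive exactly when $\delta\ne0$ and $\dim\cK_m(u)\le1$.

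Let $u$ be internal data of $a=(C,\omega^2\rho)$. Decompose any pair $b$ orthogonally at each point as $b=ca+b^\perp$, and put
\[
\Lambda b=(b^\perp,\nabla c).
\]
This is a first order operator with $\Lambda a=0$. Where $\Delta_m>0$, the kernel of $\mathbf M$ is spanned by $j^ma$, and the pseudo-inverse $\mathbf M^+$ is smooth. Regarding $\Lambda$ as a linear map on $m$-jets, we obtain the identity of differential operators
\begin{equation}\label{formula}
\Lambda b=\Lambda\,\mathbf M^+\mathbf R\,j^{m+1}(A_ub)\qquad\text{on }\{\Delta_m>0\}.
\end{equation}
There $\Delta_m/\delta^2$ is the product of the squares of the nonzero singular values of $\mathbf M$. So $\Delta_m|\mathbf M^+|$ is bounded, and
\begin{equation}\label{point}
\Delta_m\,|\Lambda b|\le K\|A_ub\|_{C^{m+1}(\overline D)}\qquad\text{on }\overline D .
\end{equation}
The matrix $\mathbf M$ is computed from the data. Its kernel gives $a/|a|$ and $\nabla\log|a|$, which is the reconstruction procedure.

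\subsection{Choice of the boundary conditions}
Let $\cP_0$ be the set of media in $\cP$ such that for each $x\in\overline D$ there are $m$ and $g\in\cX^J$ with $\Delta_m(x)>0$.

\begin{lemma}\label{P0}
The set $\cP_0$ is open and dense, and it contains every medium in $\cP$ with the unique continuation property.
\end{lemma}

\begin{proof}
By compactness, finitely many pairs $(m,g)$ suffice for all $x\in\overline D$. Solutions depend continuously on the medium, so $\cP_0$ is open.

Let the medium have the unique continuation property, and let $x_0\in\overline D$. Put
\[
a_\varepsilon(x)=\big(C(x_0+\varepsilon x),\ \varepsilon^2\omega^2\rho(x_0+\varepsilon x)\big).
\]
Proposition \ref{core} gives $m$ and polynomial solutions for $a_0$ with $\Delta_m(0)>0$. The linear map $j^{m+3}v(0)\mapsto j^{m+1}(L_{a_\varepsilon}v)(0)$ is continuous in $\varepsilon$, and it is surjective at $\varepsilon=0$ by ellipticity. So for small $\varepsilon>0$ its kernel contains $J$ jets with $\Delta_m>0$.

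Replace $u$ by $u(x_0+\varepsilon\,\cdot)$ and $(B,r)$ by $(B,\varepsilon^2r)(x_0+\varepsilon\,\cdot)$. This multiplies the left sides of \eqref{e1}, \eqref{e2}, \eqref{e3} and \eqref{e4} by $\varepsilon,\varepsilon^2,\varepsilon^2$ and $\varepsilon^4$. Thus positivity of $\Delta_m$ is invariant under the scaling. Undoing it, we get $J$ jets at $x_0$ with $\Delta_m>0$, and Lemma \ref{runge} realizes them by boundary conditions in $\cX$.

Finally, polynomial media are dense in $\cP$, so $\cP_0$ is dense.
\end{proof}

Fix a medium in $\cP_0$. Let $\Delta=\Delta_1+\dots+\Delta_m$, with $m$ so large that for each $x\in\overline D$ some $g$ gives $\Delta(x)>0$. Then \eqref{point} holds with $\Delta$ in place of $\Delta_m$. Let $\cG$ be the set of $g\in\cX^J$ such that
\begin{enumerate}
\item[(G1)] $\Delta$ vanishes to infinite order at no point of $\overline D$;
\item[(G2)] at no point of $\overline D$ do the matrices $Ce(u_j)$ have a common nonzero null vector.
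\end{enumerate}

\begin{lemma}\label{G}
The set $\cG$ is open and dense, and it has probability one for every random choice.
\end{lemma}

\begin{proof}
By compactness, the order of vanishing in (G1) is bounded on $\overline D$. So both conditions are open. Density will follow from the last assertion.

We use the inequality of Carbery and Wright \cite[Theorem 8]{CW}: if $p$ is a nonzero polynomial of degree at most $d$ in a Gaussian vector, then
\[
\mathbb P(|p|\le t)\le Kd\,\big(t/\mathbb E|p|\big)^{1/d}
\]
with an absolute constant $K$. For each $x$, the number $\Delta(x)$ is a polynomial of fixed degree $d$ in the Gaussian vector $j^{m+3}u(x)$. Its mean is continuous in $x$, and it is positive because the measure charges open sets. Hence $\mathbb E\int_D\Delta^{-1/(2d)}dx<\infty$. The integral is thus finite almost surely. This excludes a zero of infinite order in $\overline D$.

For $x\in\overline D$ and $|\eta|=1$, let $Y(x,\eta)=(Ce(u_j)(x)\eta)_{j\le J}\in\R^{nJ}$. Some $g$ gives $\delta(x)\ne0$, so the strains of the solutions at $x$ fill $S$. Hence $Y(x,\eta)$ is a nondegenerate Gaussian vector, continuously in $(x,\eta)$. As $nJ>2n-1$, the mean of $|Y|^{-(2n-1)}$ is bounded. So this function is almost surely integrable over the $(2n-1)$-dimensional set of pairs $(x,\eta)$. The map $Y$ is Lipschitz, and therefore it has no zero.
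\end{proof}

\subsection{Uniqueness and stability}

\begin{lemma}\label{divide}
Let $\Delta\in C^\infty(\overline D)$ vanish to order at most $p$ at each point of $\overline D$. If $s>p$ and $\|\phi\|_{C^s(\overline D)}\le M$, then
\[
\|\phi\|_{C(\overline D)}\le K\|\Delta\phi\|_{C(\overline D)}^{1-p/s}.
\]
\end{lemma}

\begin{proof}
For small $h$, each point of $\overline D$ lies in a closed ball $Q\subset\overline D$ of radius $h$. Let $\Delta_0$ and $\phi_0$ be the Taylor polynomials of $\Delta$ and $\phi$ at its center, of degrees $p$ and $s-1$. On $Q$ we have
\[
\sup|\Delta_0|\ge h^p/K,\qquad|\Delta-\Delta_0|\le Kh^{p+1},\qquad|\phi-\phi_0|\le Kh^s.
\]
For polynomials of bounded degree, $\sup_Q|\Delta_0|\,\sup_Q|\phi_0|\le K\sup_Q|\Delta_0\phi_0|$, with $K$ independent of $Q$. Hence
\[
h^p\sup_Q|\phi_0|\le K\Big(\|\Delta\phi\|_{C(\overline D)}+h^{p+1}\sup_Q|\phi_0|+h^s\Big).
\]
For $h\le h_0$ the middle term is absorbed. Take $h=\min(h_0,\|\Delta\phi\|_{C(\overline D)}^{1/s})$.
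\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{P0} and \ref{G} give the stated properties of $\cP_0$ and $\cG$. Let $g\in\cG$ and $\tilde a=(\tilde C,\omega^2\tilde\rho)$.

(i) We have $A_u\tilde a=0$. The identity \eqref{formula} also holds for distributions, so $\tilde a^\perp=0$ on $\{\Delta>0\}$. By (G1), the zero set of $\Delta$ lies in a countable union of smooth hypersurfaces and has measure zero. Thus $\tilde a=ca$ with $c\in L^\infty(D)$. The equations reduce to $Ce(u_j)\nabla c=0$ in the sense of distributions. By (G2), $\nabla c=0$ in $D$.

(ii) We have $L_{\tilde a}u_j=L_{\tilde a}(u_j-\tilde u_j)$. By \eqref{point} and interpolation,
\[
\|\Delta\,\Lambda\tilde a\|_{C(\overline D)}\le K\|u-\tilde u\|_{C^{m+3}(\overline D)}\le K\|u-\tilde u\|_{L^2(D)}^{\theta_s},
\]
where $\theta_s\to1$ as $s\to\infty$. Apply Lemma \ref{divide} to the components of $\Lambda\tilde a$, which are bounded in $C^{s-1}$. For large $s$ we obtain
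\[
\|\tilde a^\perp\|_{C(\overline D)}+\|\nabla c\|_{C(\overline D)}\le K\|u-\tilde u\|_{L^2(D)}^\theta .
\]
Since $D$ is smooth and connected, $c$ differs from a constant by at most $K\|\nabla c\|_{C(\overline D)}$.
\end{proof}

\subsection{Media with interfaces}
Let $\Omega_1,\dots,\Omega_t\subset\Omega$ be disjoint connected open sets whose union has full measure. Call two of them adjacent if some ball is divided by a smooth hypersurface into a part of one and a part of the other. Assume that any two are joined by a chain of adjacent sets, and that $\Omega$ coincides with $\Omega_1$ near some point of $\Gamma$. The case $t=1$ is allowed.

\begin{theorem}\label{piece}
Suppose that on each $\Omega_i$ the medium is the restriction of an analytic medium, or of a smooth isotropic medium, defined near $\overline{\Omega}_i$ with $C$ positive definite and $\rho>0$. Assume that $\omega^2$ is not a Dirichlet eigenvalue. Then for every random choice, almost surely, the $J$ fields determine $(C,\omega^2\rho)$ in $\Omega$ up to a constant factor among all bounded measurable parameters.
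\end{theorem}

\begin{proof}
A weak solution that vanishes on one side of an interface has zero Cauchy data on the other side. So unique continuation passes along chains of adjacent sets, and the proof of Lemma \ref{runge} applies at every point of every $\Omega_i$. We use the proof of Theorem \ref{main}(i) on an exhaustion of $\Omega_i$. Almost surely, every competitor satisfies $\tilde a=c_ia$ on $\Omega_i$, with constants $c_i$.

For each adjacent pair $\Omega_i,\Omega_j$, fix an interface $I$ with normal $\mathbf n$. Both media have continuous tractions across $I$, so $(c_i-c_j)\,Ce(u_1)\mathbf n=0$ there. Take a nonzero $\chi\in C_c^\infty(I;\R^n)$ with small support. It remains to show that the functional
\[
g_1\longmapsto\int_I\chi\cdot Ce(u_1)\mathbf n
\]
is not identically zero on $\cX$, for then it is almost surely nonzero. Let $\varphi$ solve the system with zero Dirichlet data, with jump $\chi$ across $I$, and with continuous traction. If the functional vanished, Green's formula would show that $\varphi$ has zero traction on $\Gamma$. Unique continuation would then give $\varphi=0$ in every $\Omega_i$, which contradicts $\chi\ne0$.
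\end{proof}

\section{Optimality of the number of fields}\label{opt}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Now $A_u$ is a system of $d'=n(J-1)$ first order equations for $d=d'+1$ unknown functions. We look for a row $Q$ of $d$ differential operators of order at most $s$ with $QA_u^*=0$. This identity is a linear algebraic system for the coefficients of $Q$. It has $d\binom{n+s}{n}$ unknowns and $d'\binom{n+s+1}{n}$ equations, so it is underdetermined for large $s$. On a ball in $O$ where its rank is maximal, it has a smooth nonzero solution. Then $A_uQ^*=0$. For a suitable $\phi$ supported in this ball, $(B,r)=Q^*\phi$ is a nonzero compactly supported solution of $A_u(B,r)=0$.

If $B\ne0$, take $(\tilde C,\tilde\rho)=(C+\varepsilon B,\rho+\varepsilon r/\omega^2)$ with $\varepsilon$ small. If $B=0$, then $ru_j=0$, so all the fields vanish on an open subset of $O$. Any small perturbation of $C$ supported there will do.

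(ii) With $J-2$ fields there are fewer equations than components of $B$, and the same argument applies with $r=0$.

With $J-1$ fields, the system for $B$ is square, say of size $d$. If $C$ is analytic, so are the fields. Let $\mathbb F$ be the field of quotients of real analytic functions on $\Omega$, and let $\cD=\mathbb F[\partial_1,\dots,\partial_n]$. Let $\mathcal M$ be the quotient of $\cD^d$ by the left submodule generated by the rows of the system. We use Riquier's existence theorem \cite{Ri,Se} in this form: if $\dim_{\mathbb F}\mathcal M\ge2$, then near each point outside a proper analytic subset of $\Omega$ the system has two linearly independent analytic solutions. One of them, $B$, is not a constant multiple of $C$, and $C+\varepsilon B$ is the required tensor.

It remains to exclude $\dim_{\mathbb F}\mathcal M\le1$. The solution $C$ defines a nonzero homomorphism $\mathcal M\to\mathbb F$, which would then be an isomorphism. The square matrix of the system would be invertible over the skew field of fractions of $\cD$. We would get a free resolution
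\[
0\to\cD^d\to\cD^d\to\mathbb F\to0 ,
\]
and hence $\operatorname{Ext}^n_{\cD}(\mathbb F,\cD)=0$, because $n\ge2$. But the Koszul resolution of $\mathbb F=\cD/\sum_i\cD\partial_i$ gives $\operatorname{Ext}^n_{\cD}(\mathbb F,\cD)=\cD/\sum_i\partial_i\cD\ne0$.
\end{proof}

\end{document}
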